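\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\G}{\Gamma}
\newcommand{\bG}{\overline\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\title[Optimal exponents in the maximum estimate]{Optimal exponents in the maximum estimate\\ for rotation invariant elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B50; Secondary: 35J60, 32W20.}
\keywords{Aleksandrov estimate; Pucci's problem; Hessian equation.}

\begin{document}

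\begin{abstract}
We study the optimal exponent in the Aleksandrov maximum estimate under an arbitrary rotation invariant ellipticity condition. We find it explicitly in dimension three, and up to an error of one in all higher dimensions. For concave equations in the eigenvalues of the complex Hessian, we find it exactly in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball in $\R^n$, $n\ge2$. Let $\cA$ be a nonempty compact set of positive definite $n\times n$ matrices which is invariant under orthogonal conjugation. We ask for which $p\geq 1$ there is a constant $C=C(\cA,p)$ such that
\begin{equation}\label{lin}
\sup_B u\le \sup_{\p B}u^+ +C\|(a_{ij}u_{ij})^-\|_{L^p(B)}
\end{equation}
for all $u\in C^2(\overline B)$ and all measurable coefficients $(a_{ij}(x))\in\cA$. The infimum of these $p$ is denoted by $p^*(\cA)$.

Aleksandrov's estimate gives $p^*\le n$, and Fabes and Stroock \cite{FS} showed that $p^*<n$. The question of how $p^*$ depends on the ellipticity condition goes back to Pucci \cite{P}. In the plane only the ratio of the two eigenvalues matters, and the answer was found in \cite{AIM}. In higher dimensions, Kuo and Trudinger \cite{KT} gave sufficient conditions in terms of the dual G\aa rding cones. Pucci's conjectured value for the class $\{\tr A=1,\ A\ge\delta I\}$ was recently confirmed by Chen, Trudinger and Wang \cite{CTW}, and independently by Hung and Wu \cite{HW}. The class $\{I\le A\le\rho I\}$ was also settled in \cite{CTW}.

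For these two classes the counterexamples are built from matrices with at most two distinct nonzero eigenvalues. In this paper we treat all classes $\cA$. In dimension three the answer is complete.

\begin{theo}\label{three}
Let $n=3$. Then $p^*(\cA)\ge\frac32$. For $\frac32<q<3$, we have $p^*(\cA)<q$ if and only if
\begin{equation}\label{cond3}
(3-q)(a_1+a_2)<(q-1)a_3+2\sqrt{\frac{2(3-q)}{q}\,a_1a_2}
\end{equation}
for every $A\in\cA$ and every ordering $a_1,a_2,a_3$ of its eigenvalues.
\end{theo}

For instance, if $\cA$ consists of the matrices with eigenvalues $9,4,1$, then $p^*=2$. The radial solutions only give $p^*\ge 27/14$.

Next we consider higher dimensions. Let $\si_j$ be the elementary symmetric polynomials and $\G_k=\{\la\in\R^n:\si_1,\dots,\si_k>0\}$. Unless stated otherwise, the entries of $\la$ are arranged as $\la_1\ge\dots\ge\la_n$. Put
$$F_\cA(\la)=\min_{A\in\cA}\tr(A\,\mathrm{diag}\,\la).$$
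For a noninteger $q\in(1,n)$ and $k=\lfloor q\rfloor$, following \cite{CTW} we set
$$L_q(\la,t)=(-1)^k\sum_{j=0}^n\frac{(-1)^j}{q-j}\,\si_j(\la)\,t^{q-j},\qquad Q_q(\la)=L_q(\la,\la_k).$$
Here $Q_q$ is defined on $\bG_k$, with $Q_q=0$ where $\la_k=0$. Consider the condition
\begin{equation}\tag{$C_q$}
F_\cA(\la)>0\quad\text{for all }\la\in\bG_k\setminus\{0\}\text{ with }Q_q(\la)\ge0.
\end{equation}
Let $\kappa(\cA)$ be the infimum of the set consisting of $n$ and of all noninteger $q\in(\frac n2,n)$ which satisfy $(C_q)$. The method of \cite{CTW} gives $p^*\le\kappa$. We prove a converse, and also an explicit approximate formula in terms of
$$\theta(\cA)=n-\min_{A\in\cA}\frac{(\tr\sqrt A)^2}{\tr A}.$$

\begin{theo}\label{high}
For every $n\ge3$ and every $\cA$,
\begin{equation}\label{within}
\kappa(\cA)-1\le p^*(\cA)\le\kappa(\cA).
\end{equation}
Moreover, with an absolute constant $C$,
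\begin{equation}\label{theta}
\max\big\{\tfrac n2,\ \theta(\cA)\big\}\le p^*(\cA)\le\max\big\{\tfrac n2,\ \theta(\cA)+C\sqrt{n\log n}\big\}.
\end{equation}
\end{theo}

Our proof of Theorem \ref{three} shows that $p^*=\kappa$ when $n=3$. For $n\ge4$ we have not been able to determine $p^*$ exactly for every class.

The lower bounds do not need uniform ellipticity. Let $\G$ be an open convex symmetric cone with $\G_n\subset\G\subset\G_1$. Let $F\in C(\bG)$ be symmetric, concave, homogeneous of degree one, positive in $\G$ and zero on $\p\G$, as in \cite{CNS}. Such a function is nondecreasing in each variable. We apply $F$ and $\G$ to matrices through their eigenvalues, and consider the estimate
\begin{equation}\tag{$E_p$}
\sup_B|u|\le C\|F(D^2u)\|_{L^p(B)}
\end{equation}
for all $u\in C^\infty(\overline B)$ with $D^2u\in\bG$ in $B$ and $u=0$ on $\p B$.

It is known that $(E_n)$ holds if $F^n\ge c\,\si_n$ on $\G_n$; see \cite{HL,HP}. More generally, by the argument of \cite{KT}, if $\G_k\subset\G$ and $F^k\ge c\,\si_k$ on $\G_k$, then $(E_p)$ holds whenever $p\ge k$ and $p>\frac n2$. We show that the first condition is necessary, and that the second is necessary on the next cone. For $q\ge n$ we introduce the condition
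\begin{equation}\tag{$D_q$}
F(\la)^q\ge c\,\la_1\cdots\la_n\cdot\la_n^{q-n}\quad\text{on }\G_n,\ \text{for some }c>0.
\end{equation}

\begin{theo}\label{real}
{\rm(i)} Let $1\le k\le n-1$ be an integer. If $(E_k)$ holds, then $\G_{k+1}\subset\G$ and $F^k\ge c\,\si_k$ on $\G_{k+1}$ for some $c>0$.

{\rm(ii)} For $p\ge n$, the estimate $(E_p)$ holds if and only if $(D_p)$ holds.
\end{theo}

As an application we consider the Monge-Amp\`ere type operator for $d$-convex functions, $1\le d\le n$,
$$F_d(\la)=\prod_{i_1<\dots<i_d}(\la_{i_1}+\dots+\la_{i_d})^{1/\binom nd},$$
on the cone where all the factors are positive. The determinant majorization of \cite{HL,HP} gives $(E_n)$ for this operator.

\begin{cor}\label{dfold}
For $F=F_d$, the estimate $(E_p)$ holds if $p\ge n-d+1$ and $p>\frac n2$. It fails if $p<\max\{n-d+1,\frac n2\}$.
\end{cor}

Finally, let $(E_p^{\mathbb C})$ be the estimate $(E_p)$ on the unit ball of $\mathbb C^n$, with $(u_{i\bar j})$ in place of $D^2u$. For $F=\si_n^{1/n}$, Ko\l odziej \cite{K} proved it for all $p>n$; PDE proofs were given in \cite{WWZ,GPT}. The extensions to other operators in \cite{GPT,HL} assume a structure condition of the type $(D_n)$. We obtain the optimal exponent for every $F$.

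\begin{theo}\label{complex}
If $(E_p^{\mathbb C})$ holds, then $p\ge n$ and $(D_p)$ holds. Conversely, if $q\geq n$ and $(D_q)$ holds, then $(E_p^{\mathbb C})$ holds for all $p>q$. Hence the optimal exponent is $\inf\{q\ge n:(D_q)\text{ holds}\}$.
\end{theo}

The main task in all these theorems is to prove necessity. Counterexamples of this kind are usually obtained from explicit laminates, as in \cite{AFS,CTW}. Instead, we show that $(E_p)$ produces, by relaxation, a homogeneous separately convex function $W\le F^p$, and we bound $W$ from below. The key step is Proposition \ref{comp}, a maximum principle for the quotient of $W$ by a multi-affine polynomial. Three choices of the polynomial give the lower bounds in \eqref{within} and \eqref{theta}, and Theorem \ref{real}(i). The idea that homogeneity and rank-one convexity force a lower bound by a Burkholder type function appears in Guerra and Kristensen \cite{GK}. The upper bounds in Theorems \ref{three} and \ref{high} rest on \cite{CTW}.

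In Section 2 we construct $W$ and prove the maximum principle. Theorems \ref{three} and \ref{high} are proved in Sections 3 and 4. Section 5 deals with real and complex Hessian equations.

\section{The relaxed function}

Write $\one=(1,\dots,1)$, and let $\la|i$ be $\la$ with the $i$-th entry deleted. We recall some facts on the cones $\G_k$; see \cite{LT,W}. If $\la\in\G_k$, then $\la+\bG_n\subset\G_k$ and $\la|i\in\G_{k-1}$. In particular $\la_k+\dots+\la_n>0$. Also
\begin{equation}\label{LT}
\la_1\si_{k-1}(\la|1)\ge c\,\si_k(\la),\qquad \si_{k-1}(\la|k)\ge c\,\si_{k-1}(\la),
\end{equation}
with $c=c(n,k)>0$. It follows that a vector in $\bG_k$ with a negative entry has $\la_k>0$.

The function $F_\cA$ is the minimum of $\sum a_i\la_i$ over all orderings $a$ of the eigenvalues of all $A\in\cA$. Together with $\G=\{F_\cA>0\}$, it satisfies the assumptions on $F$ made above. Moreover, \eqref{lin} implies $(E_p)$ for $F_\cA$. To see this, choose measurable coefficients with $a_{ij}u_{ij}\le F_\cA(D^2u)+\ep$ and apply \eqref{lin} to $-u$, noting that $u\le0$. So it is enough to derive consequences of $(E_p)$.

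\begin{lem}\label{radial}
The estimate $(E_p)$ implies $p\ge n/2$, and $(E_p^{\mathbb C})$ implies $p\ge n$.
\end{lem}

\begin{proof}
Choose $\mu$ such that $(1,\dots,1,1-\mu)\in\p\G$. Let $\chi$ be smooth, $0\le\chi\le1$, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put
$$g(r)=\exp\Big(-\mu\int_0^r\chi(s/\ep)\frac{ds}s\Big),\qquad u(x)=-\int_{|x|}^1rg(r)\,dr.$$
The eigenvalues of $D^2u$ are $g\cdot(1,\dots,1,1-\mu\chi)\in\bG$. Thus $F(D^2u)\le F(\one)$, and $F(D^2u)=0$ outside $B_\ep$. Since $|u(0)|\ge\ep^2/8$, we get $\ep^2\le C\ep^{n/p}$ for all small $\ep$. In the complex case we replace $\mu$ by $2\mu$ in $g$ and get $\ep^2\le C\ep^{2n/p}$.
\end{proof}

Let $\cW_p$ be the set of functions $W:\R^n\to[0,\infty)$ which are symmetric, positively homogeneous of degree $p$, convex and nondecreasing in each variable, and satisfy $W(\one)>0$. Being separately convex, they are locally Lipschitz \cite{D}. The next lemma is a constrained form of the usual relaxation argument in \cite{D}.

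\begin{lem}\label{relax}
If $(E_p)$ or $(E_p^{\mathbb C})$ holds, there is $W\in\cW_p$ with $W\le F^p$ in $\G$ and $W=0$ outside $\G$.
\end{lem}

\begin{proof}
For a symmetric matrix $H\in\G$, define
$$W(H)=\inf\Big\{\frac1{|B|}\int_BF(H+D^2\phi)^p:\ \phi\in C_0^\infty(B),\ H+D^2\phi\in\G\Big\},$$
and put $W=0$ outside $\G$. Then $W$ depends only on the eigenvalues, it is homogeneous of degree $p$, and $0\le W\le F^p$ in $\G$.

Let $U$ be a bounded open set and $\ep>0$. We cover $U$, up to a set of small measure, by finitely many small disjoint balls $B_r(x_0)\subset U$. In each of them we put the copy $r^2\phi_0((x-x_0)/r)$ of an almost minimizer $\phi_0$. This gives $\phi\in C_0^\infty(U)$ with
\begin{equation}\label{fill}
|\phi|\le\ep,\qquad H+D^2\phi\in\G,\qquad\int_UF(H+D^2\phi)^p\le(W(H)+\ep)|U|.
\end{equation}
Take $H=I$ and $U=B$, and apply $(E_p)$ to $\frac12(|x|^2-1)+\phi$. Letting $\ep\to0$, we obtain $W(\one)>0$.

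Now let $H_0,H_1\in\G$ be diagonal with $H_1-H_0=\delta\,e_1\otimes e_1$, and let $H=(1-\tau)H_0+\tau H_1$, $0<\tau<1$. Choose a smooth $1$-periodic function $0\le g\le1$ with mean $\tau$, equal to $0$ and to $1$ on open intervals of lengths $1-\tau-\ep$ and $\tau-\ep$. Let $h$ be periodic with $h''=\delta(g-\tau)$. Let $\eta\in C_0^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1-\ep}$. Put $\phi=j^{-2}\eta(x)h(jx_1)$.

The matrix $H+D^2\phi$ stays within $O(1/j)$ of the segment $[H_0,H_1]$. So it lies in a fixed compact subset of $\G$ for large $j$. It equals $H_0$ and $H_1$ on open sets whose relative measures are $1-\tau+O(\ep)$ and $\tau+O(\ep)$. Adding the functions \eqref{fill} on these two sets and letting $\ep\to0$, we get $W(H)\le(1-\tau)W(H_0)+\tau W(H_1)$.

A line parallel to a coordinate axis either misses $\G$ or meets it in a half-line $(t_0,\infty)$. In the latter case $0\le W\le F^p\to0$ as $t\downarrow t_0$. Hence $W$ is convex and nondecreasing on the whole line.

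In the complex case we use Hermitian matrices and $(\phi_{i\bar j})$, and take $x_1=\mathrm{Re}\,z_1$ and $h''=4\delta(g-\tau)$. The rest is unchanged.
\end{proof}

We shall use Euler's identity in the following form. If $W\in\cW_p$ and $x\in\R^n$, there is $g\in\R^n$ such that
\begin{equation}\label{euler}
g\cdot x=pW(x),\qquad W(x+te_i)\ge W(x)+tg_i\quad\text{for all }i\text{ and }t,
\end{equation}
and $g_i=g_j$ whenever $x_i=x_j$. Indeed, \eqref{euler} holds with $g=DW(x)$ at points of differentiability. These points are dense and $DW$ is locally bounded, so we may pass to a limit. Then we average $g$ over the permutations which fix $x$.

\begin{lem}\label{pos}
Let $W\in\cW_p$ and $l=\min\{\lfloor p\rfloor,n\}$. There is $c>0$ such that
$$W(\la)\ge c\,\la_1\cdots\la_{l-1}\la_l^{p-l+1}\quad\text{on }\bG_n.$$
\end{lem}

\begin{proof}
Let $w_m=W(e_1+\dots+e_m)$, so that $w_0=0$ and $w_n>0$. At $x=e_1+\dots+e_m$ we have $g_m=pw_m/m$, so \eqref{euler} gives $w_{m-1}\ge(1-p/m)w_m$. Hence the least $r$ with $w_r>0$ satisfies $1\le r\le l$.

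By monotonicity and homogeneity, $W$ vanishes on nonnegative vectors with fewer than $r$ positive entries. So $W(x_1,\dots,x_r,0,\dots,0)/x_i$ is nondecreasing in $x_i>0$, by convexity. If $\la_r>0$, it follows that
$$W(\la)\ge W(\la_1,\dots,\la_r,0,\dots,0)\ge w_r\la_r^p\prod_{i<r}\frac{\la_i}{\la_r}\ge w_r\,\la_1\cdots\la_{l-1}\la_l^{p-l+1}.$$
If $\la_r=0$, there is nothing to prove.
\end{proof}

We come to the key estimate. Let $\la$ have exactly $m\ge1$ positive entries. Denote by $x^{(i)}$ the vector $x$ with its $i$-th entry replaced by $0$, and put
$$Z=\{x\in\R^n:\ x_i=\la_i\text{ for }i\le m,\quad \la_j\le x_j\le0\text{ for }j>m\}.$$

\begin{prop}\label{comp}
Let $W\in\cW_p$. Let $L$ be a symmetric polynomial, affine in each variable, such that $L>0$ and $x\cdot DL\ge pL$ on $Z$. Put $M=\max_ZW/L$. Then
\begin{equation}\label{key}
W(\la)\sum_{i\le m}P_i\ge M\sum_{i\le m}P_i\,L(\la^{(i)})
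\end{equation}
for some numbers $P_i$ with $\prod_{j>m}\frac{\la_i}{\la_i-\la_j}\le P_i\le1$. In particular, if $m\ge\lfloor p\rfloor$ and $L(\la^{(i)})>0$ for all $i\le m$, then $W(\la)>0$.
\end{prop}

\begin{proof}
The function $\phi=W-ML$ is symmetric and separately convex. We have $\phi\le0$ on $Z$, and $\phi(x)=0$ for some $x\in Z$. Let $\gamma=g-M\,DL(x)$, with $g$ as in \eqref{euler}. Then
$$\gamma\cdot x\le0,\qquad\phi(x^{(i)})\ge-x_i\gamma_i\quad(1\le i\le n).$$
For $j>m$ we have $x^{(j)}\in Z$, and so $x_j\gamma_j\ge0$. Hence
\begin{equation}\label{sum}
\sum_{i\le m}\phi(x^{(i)})\ge-\sum_{i\le m}x_i\gamma_i\ge0.
\end{equation}

Fix $i\le m$. For $j>m$ write $x_j=\tau_j\la_j+(1-\tau_j)\la_i$, where $\frac{\la_i}{\la_i-\la_j}\le\tau_j\le1$. Let $y$ be any point of $Z$ with $y_j=x_j$. If we replace the $j$-th entry of $y^{(i)}$ by $\la_i$, we obtain a permutation of $y^{(j)}\in Z$, at which $\phi\le0$. By convexity in the $j$-th variable,
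$$\phi(y^{(i)})\le\tau_j\,\phi(\tilde y^{(i)}),$$
where $\tilde y\in Z$ is $y$ with its $j$-th entry replaced by $\la_j$. Starting from $y=x$, we apply this for $j=m+1,\dots,n$ in turn. With $P_i=\prod_{j>m}\tau_j$, we get
$$\phi(x^{(i)})\le P_i\,\phi(\la^{(i)})\le P_i\big(W(\la)-ML(\la^{(i)})\big).$$
Together with \eqref{sum}, this proves \eqref{key}. Finally, $Z$ contains the positive part $\la^+$ of $\la$. So $M>0$ when $m\ge\lfloor p\rfloor$, by Lemma \ref{pos}.
\end{proof}

\section{The three dimensional case}

We quote the following results of Chen, Trudinger and Wang for use in this section and the next.

\begin{theo}[\cite{CTW}]\label{ctw}
Let $q\in(1,n)$ be a noninteger and $k=\lfloor q\rfloor$.

{\rm(a)} If $q>n/2$ and $(C_q)$ holds, then \eqref{lin} holds with $p=q$.

{\rm(b)} If $\la\in\p\G_k$ and $\la_k>0$, then $Q_q(\la)<0$.

{\rm(c)} If $\la\in\G_{k+1}$, then $L_q(\la,\la_{k+1})>0$.
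\end{theo}

Part (a) is Lemma 5.1 of \cite{CTW}, applied to $Q_q$. That lemma requires an integral inequality, the bound $Q_q\le C\si_k^{q/k}$, and the bound $Q_q\le C(F_\cA^+)^q-c\,\si_k^{q/k}$ on $\bG_k$. The first two are Propositions 3.2 and 4.2 there. The third follows from $(C_q)$ by continuity and homogeneity. Part (b) is the first step in the proof of their Proposition 4.2, and (c) is their Lemma 4.3 with $l=k+1$.

Now let $n=3$ and $1<q<3$. Put
$$\alpha=\frac{3-q}{q-1},\qquad\beta=\frac1{q-1}\sqrt{\frac{2(3-q)}q},\qquad L(x)=(q-2)(3-q)\sum_{j=0}^3\frac{(-1)^j\si_j(x)}{q-j},$$
where $L=\si_2$ if $q=2$. Direct computation gives
\begin{equation}\label{hyp}
L(1,\mu,\nu)=(\mu+\alpha)(\nu+\alpha)-\beta^2,\qquad L(\one)=\frac6{q(q-1)}>0.
\end{equation}
Also $qL-x\cdot DL=(q-2)(3-q)\prod(1-x_i)$. So $x\cdot DL=qL$ whenever one entry of $x$ equals $1$.

\begin{prop}\label{prop3}
Suppose that $(E_p)$ holds for some $p<q$. If $\mu,\nu>-\alpha$ and $L(1,\mu,\nu)=0$, then $(1,\mu,\nu)\in\G$.
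\end{prop}

\begin{proof}
We may assume that $\mu\ge\nu$ and $\nu\le0$. Put $(\zeta,\xi)=(\nu,\mu)$ if $\mu\ge1$, and $(\zeta,\xi)=(\mu,\nu)$ if $\mu<1$. Then $\zeta<1$, and either $\xi\ge1$ or $\xi\le0$. By \eqref{hyp},
$$L(1,s,\xi)=(\xi+\alpha)(s-\zeta).$$
In particular $L>0$ at the point $X=(1,1,\xi)$.

Let $W_0\in\cW_p$ be given by Lemma \ref{relax}, and let $W=W_0^{q/p}\in\cW_q$. Let $M>0$ be the larger of the values of $W/L$ at $\one$ and at $X$, and put $\phi=W-ML$. At either of these points $x$, the vector $\gamma=g-M\,DL(x)$ satisfies
$$\gamma\cdot x=q\phi(x),\qquad\phi(x+te_i)\ge\phi(x)+t\gamma_i.$$
If $\phi(\one)=0$, then the entries of $\gamma$ at $\one$ are equal and have sum zero. So $\gamma=0$ there, which gives $\phi(X)\ge0$. Thus in all cases $\phi(X)=0$ and $\phi(\one)\le0$.

At $X$ we have $\gamma_1=\gamma_2$, $2\gamma_2+\xi\gamma_3=0$ and $(1-\xi)\gamma_3\le\phi(\one)\le0$. If $\xi>1$ or $\xi\le0$, it follows that $\xi\gamma_3\ge0$, and hence $\gamma_2\le0$. If $\xi=1$, then $\gamma=0$. Therefore $\phi(1,s,\xi)\ge0$ for $s\le1$, that is,
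$$W_0(1,s,\xi)^{q/p}\ge M(\xi+\alpha)(s-\zeta)\qquad(\zeta\le s\le1).$$
Since $W_0$ is locally Lipschitz and $q>p$, this is impossible if $W_0(1,\zeta,\xi)=0$. Hence $(1,\zeta,\xi)\in\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The bound $p^*\ge\frac32$ is Lemma \ref{radial}. Let
$$S=\{(\mu,\nu):\ \mu,\nu>-\alpha,\ L(1,\mu,\nu)\ge0\}.$$
By \eqref{hyp} and the arithmetic-geometric mean inequality,
\begin{equation}\label{min}
\min_S\,(a_3+a_1\mu+a_2\nu)=a_3-\alpha(a_1+a_2)+2\beta\sqrt{a_1a_2},
\end{equation}
and the minimum is attained at a point where $L=0$. Inequality \eqref{cond3} says exactly that \eqref{min} is positive. If $p^*<q$, Proposition \ref{prop3} gives $F_\cA(1,\mu,\nu)>0$ at the minimum point. So \eqref{cond3} holds.

Conversely, suppose that \eqref{cond3} holds. Since $\cA$ is compact, it remains true when $q$ is decreased slightly. So it suffices to show that \eqref{cond3} implies $(C_q)$ for $q\ne2$, and to apply Theorem \ref{ctw}(a).

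Let $\la\in\bG_k\setminus\{0\}$ with $Q_q(\la)\ge0$. If $\la\in\bG_3$, then $F_\cA(\la)>0$. Otherwise we normalize $\la_k=1$ and call the other two entries $\mu\ge\nu$. Then $L(1,\mu,\nu)=|q-2|(3-q)Q_q(\la)\ge0$. If $k=2$, then $\mu\ge1$. If $k=1$, then $\mu\ge-\frac12$ and $\alpha>1$. In both cases $\mu+\alpha>0$, so $(\mu,\nu)\in S$ by \eqref{hyp}. Hence $F_\cA(\la)>0$ by \eqref{min}.
\end{proof}

\section{The exponent in higher dimensions}

\begin{proof}[Proof of \eqref{within}]
The upper bound follows from Theorem \ref{ctw}(a) and Aleksandrov's estimate. For the lower bound, let $q>p^*$ be a noninteger with $q+1<n$, and put $k=\lfloor q\rfloor$. Since $q>n/2$ by Lemma \ref{radial}, it suffices to prove $(C_{q+1})$.

Let $\la\in\bG_{k+1}\setminus\{0\}$ with $Q_{q+1}(\la)\ge0$. We may assume that $\la_n<0$, and normalize $\la_{k+1}=1$. By Theorem \ref{ctw}(b), $\la\in\G_{k+1}$. We apply Proposition \ref{comp} with $L=L_q(\cdot,1)$, and with $W\in\cW_q$ from Lemma \ref{relax}.

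Every $x\in Z$ lies in $\G_{k+1}$ and has $(k+1)$-th largest entry $1$. So $L>0$ on $Z$ by Theorem \ref{ctw}(c). Also
$$qL-x\cdot DL=(-1)^k\prod_j(1-x_j)=0\quad\text{on }Z.$$
Since $m\ge k+1$, it remains to check that $L(\la^{(i)})>0$ for $i\le m$.

From the definition of $L_q$,
\begin{equation}\label{der}
\frac{\p L_{q+1}}{\p\la_i}(\la,1)=L(\la^{(i)}),\qquad\frac{\p L_{q+1}}{\p t}(x,t)=(-1)^{k+1}t^{q-n}\prod_j(t-x_j).
\end{equation}
Decrease the $i$-th entry of $\la$ until we reach a point of $\p\G_{k+1}$. Let $\la'$ be this point, rearranged in decreasing order. It has a negative entry, and so
$$0<\la'_{k+1}\le1\le\la'_k.$$
By \eqref{der}, $L_{q+1}(\la',t)$ is nonincreasing for $t\in[\la'_{k+1},\la'_k]$. Using Theorem \ref{ctw}(b) again, we get
$$L_{q+1}(\la',1)\le Q_{q+1}(\la')<0\le Q_{q+1}(\la)=L_{q+1}(\la,1).$$
Since $L_{q+1}(\cdot,1)$ is affine in the $i$-th variable, its slope $L(\la^{(i)})$ is positive. Hence $W(\la)>0$, and therefore $F_\cA(\la)>0$.
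\end{proof}

For \eqref{theta} we use the function
$$G(\la,s)=\sum_i\frac{\la_i}{\la_i+s},\qquad s>\max\{0,-\la_n\},$$
which is increasing in each $\la_i$.

\begin{lem}\label{edge}
Let $N=2+\lceil\sqrt{8n\log n}\,\rceil$. If $\la\in\bG_k$ and $\la_n<0$, there is $s>-\la_n$ such that $G(\la,s)\ge k-2N-6$.
\end{lem}

\begin{proof}
Since $G\to0$ as $s\to\infty$, we may assume that $k>2N$. Put $u_j=\si_j(\la|n)$. From $u_j=\si_j(\la)-\la_nu_{j-1}$ we see that $u_j>0$ for $j\le k$. By Newton's inequalities, the ratios $\rho_j=u_j/u_{j-1}$ satisfy
\begin{equation}\label{newton}
\rho_{j+1}\le\tfrac j{j+1}\,\rho_j\le e^{-1/n}\rho_j\qquad(1\le j<k).
\end{equation}
We have $\si_j(\la)=u_{j-1}(\rho_j+\la_n)$. By the monotonicity of $G$, we may decrease $\la_n$ to $-\rho_k$. Then $\si_k=0$ and $0\le\si_j\le u_j$ for $j\le k$. In particular $\la$ is still in $\bG_k$.

Put $j_0=k-N$ and $s=\rho_{j_0}$, and scale so that $s=1$. By \eqref{newton},
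$$1+\la_n\ge\frac1{2n},\qquad u_j\le u_{j_0}e^{-r(r-1)/(2n)}\quad(r=|j-j_0|,\ 0\le j\le k).$$
Let $T=\sum_{j=0}^k\si_j$. Then $T\ge\si_{j_0}\ge u_{j_0}/(2n)$, and our choice of $N$ gives
\begin{equation}\label{tail}
\si_j\le2n^{-3}T\qquad\text{if }0\le j\le k\text{ and }|j-j_0|\ge N-1.
\end{equation}

Put $v_i=\si_{k-1}(\la|i)\ge0$ and $U_i=\sum_{j=0}^{k-1}\si_j(\la|i)$. Since $\si_k=0$, we have $\si_k(\la|i)=-\la_iv_i$, and hence $T=(1+\la_i)U_i-\la_iv_i$. Multiply this by $\la_i/(1+\la_i)$ and sum over $i$. Using $\sum_i\la_iU_i=\sum_{j\le k}j\si_j$ and $\sum_i\la_iv_i=k\si_k=0$, we obtain
$$G(\la,1)\,T=\sum_{j\le k}j\si_j+\sum_i\frac{\la_i}{1+\la_i}\,v_i.$$
By \eqref{tail}, the first sum is at least $(k-2N)(1-2n^{-2})T\ge(k-2N-2)T$. The second is at least
$$-2n\sum_iv_i=-2n(n-k+1)\si_{k-1}\ge-4T.$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{theta}]
Let $a_1\le\dots\le a_n$ be the eigenvalues of a matrix at which $\theta=\theta(\cA)$ is attained. Put
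$$\la_i=\frac{\sum_ja_j}{\sqrt{a_i}\,\sum_j\sqrt{a_j}}-1.$$
Then $\la_i>-1$, $G(\la,1)=\theta$ and $\sum a_i\la_i=0$. In particular $F_\cA(\la)\le0$.

Suppose that $(E_p)$ holds for some $p\le\theta$. The polynomial $L(x)=\prod(1+x_i)$ is positive on $Z$ and at each $\la^{(i)}$. On $Z$ it satisfies $x\cdot DL=G(x,1)L\ge pL$. Also $m>G(\la,1)\ge p$. So Proposition \ref{comp} gives $W(\la)>0$, a contradiction. Together with Lemma \ref{radial}, this proves the lower bound.

For the upper bound, let $k$ be the least integer greater than $\theta+2N+6$. We may assume that $k<n$. Let $\la\in\bG_k$ with $\la_n<0$. By Lemma \ref{edge}, $G=G(\la,s)>\theta$ for some $s>-\la_n$. For any ordering $a$ of the eigenvalues of any $A\in\cA$, the Cauchy-Schwarz inequality gives
$$\sum a_i(\la_i+s)\ge\frac{(\sum\sqrt{a_i})^2}{\sum(\la_i+s)^{-1}}\ge s\,\frac{n-\theta}{n-G}\sum a_i>s\sum a_i.$$
Thus $F_\cA>0$ on $\bG_k\setminus\{0\}$. So $(C_q)$ holds for every noninteger $q\in(k,n)$, and $p^*\le\kappa\le\max\{\frac n2,k\}$.
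\end{proof}

\noindent{\bf Remark 4.1.}
The error term in \eqref{theta} is optimal up to the logarithm. For the class $\{\tr A=1,\ A\ge\frac1{4(n-1)}I\}$ we have $p^*=\frac{3n}4$ by \cite{CTW,HW}, while $\theta=\frac{3n}4-\frac12\sqrt{3(n-1)}-\frac12$.

\section{Real and complex Hessian equations}

\begin{proof}[Proof of Theorem \ref{real}(i)]
Let $W\in\cW_k$ be given by Lemma \ref{relax}, and let $\la\in\G_{k+1}$. Then $m\ge k+1$ and $Z\subset\G_{k+1}$, so Proposition \ref{comp} applies with $L=\si_k$. By Lemma \ref{pos},
$$M\ge W(\la^+)/\si_k(\la^+)\ge c,$$
where $c>0$ does not depend on $\la$. All the numbers $L(\la^{(i)})=\si_k(\la|i)$ are positive. Since $\la_{k+1}+\dots+\la_n>0$, we have $-\la_j\le n\la_{k+1}$ for all $j$, and so $P_{k+1}\ge(n+1)^{-n}$. Keeping only the term $i=k+1$ on the right of \eqref{key} and using \eqref{LT}, we obtain
$$W(\la)\ge c'\si_k(\la|k+1)\ge c''\si_k(\la)>0.$$
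Hence $\la\in\G$ and $F(\la)^k\ge c''\si_k(\la)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}(ii) and Theorem \ref{complex}]
In both cases, necessity follows from Lemmas \ref{radial}, \ref{relax} and \ref{pos}.

Conversely, assume $(D_q)$ and consider the complex case first. Let $f=F(u_{i\bar j})$. Since $u$ is subharmonic, $u\le0$. We may assume that $t=\frac12\sup|u|>0$. Let $h$ be smooth on $\overline B$ with $h>c^{-1}t^{n-q}f^q$. By \cite{CKNS} there is a smooth plurisubharmonic $v$ with $\det(v_{i\bar j})=h$ in $B$ and $v=0$ on $\p B$. We claim that
$$u\ge v+t(|z|^2-1).$$
If not, the difference has an interior minimum. At that point $(u_{i\bar j})\ge(v_{i\bar j})+tI$, so $(D_q)$ gives $f^q\ge c\,h\,t^{q-n}>f^q$, which is absurd.

The claim gives $t\le\sup|v|$. Ko\l odziej's estimate \cite{K} states that $\sup|v|^n\le C\|h\|_{L^s(B)}$ for any $s>1$. We take $s=p/q$ and let $h$ tend uniformly to $c^{-1}t^{n-q}f^q$. Then
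$$t^n\le C\,t^{n-q}\|f\|_{L^p(B)}^q,$$
which is $(E_p^{\mathbb C})$.

In the real case we solve $\det D^2v=h$ with $v$ convex, and argue in the same way. Aleksandrov's estimate $\sup|v|^n\le C\|h\|_{L^1(B)}$ now allows $p=q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dfold}]
Put $k=n-d+1$. If $(E_p)$ holds, Lemmas \ref{relax} and \ref{pos} give $e_1+\dots+e_l\in\G$ for $l=\min\{\lfloor p\rfloor,n\}$. This vector must have fewer than $d$ zero entries, so $p\ge k$. Also $p\ge\frac n2$ by Lemma \ref{radial}.

For the converse, let $\la\in\G_k$. Put $s_i=\la_i$ for $i<k$, and $s_k=(\la_k+\dots+\la_n)/d$. Then $s_1\ge\dots\ge s_k>0$, and in particular $\la\in\G$. Repeated use of the first inequality in \eqref{LT} gives
$$\si_k(\la)\le Cs_1\cdots s_k.$$
If $k\ge2$, the second inequality in \eqref{LT}, applied to $(\la_{k-1},\dots,\la_n)\in\G_2$, gives
$$\la_{k-1}+\la_{k+1}+\dots+\la_n\ge c\,\la_{k-1}.$$
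It follows that each factor $\la_{i_1}+\dots+\la_{i_d}$ of $F_d$ is at least $c\,s_{i_1}$. The number of factors with $i_1=i$ is $\binom{n-i}{d-1}$, which is nonincreasing in $i$. By Chebyshev's sum inequality applied to $\log s_i$,
$$F_d(\la)\ge c\,(s_1\cdots s_k)^{1/k}\ge c_0\,\si_k(\la)^{1/k}.$$

We conclude as in \cite{KT}. Let $h>F_d(D^2u)/c_0$ be smooth. By \cite{CNS} there is a smooth $v$ with $D^2v\in\G_k$ and $\si_k(D^2v)=h^k$ in $B$, and $v=0$ on $\p B$. The difference $u-v$ has no interior minimum, since at such a point $F_d(D^2u)\ge F_d(D^2v)\ge c_0h$. So $v\le u\le0$. The maximum estimate for the $k$-Hessian equation \cite{CW,KT} gives $\sup|v|\le C\|h\|_{L^p(B)}$ when $p\ge k$ and $p>\frac n2$. Letting $h$ tend uniformly to $F_d(D^2u)/c_0$, we obtain $(E_p)$.
\end{proof}

\end{document}
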